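\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\title{Uniform bounds for links, two-handles, and Dehn fillings}
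\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martelli proved that the links with a given complement in a closed orientable $3$-manifold fall into finitely many classes under homeomorphisms and twists along discs and annuli, and that the framings of a given link produce finitely many cobordisms between two given $3$-manifolds. We show that both numbers are at most $C^kk!$ for links with $k$ components. The constant $C$ is universal: it depends neither on the link nor on the $3$-manifolds. The bound is optimal up to the value of $C$, since both numbers can reach $(k-1)!$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact $3$-manifold bounded by $k$ tori. In how many ways can a given closed manifold be obtained by Dehn filling $X$? Martelli \cite{Ma} showed that the answer is finite once twists along discs and annuli are discounted. He obtained two finiteness theorems, one for links with a given complement and one for cobordisms built from $2$-handles on a given link. His argument uses compactness and yields no bound, and he asked for a bound in the case of links in $S^3$.

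We prove that all these numbers are at most $C^kk!$, with a constant $C$ that is the same for all $3$-manifolds. We also show that the factorial cannot be avoided. We do not compute $C$.

Knots in $S^3$ are determined by their complements \cite{GL}. Gordon \cite{G} obtained the explicit bound $k!\,38^{k-1}$ for links in $S^3$ without unknotted components or coaxial pairs, so our bound has the same form as his. For general manifolds there are further finiteness and boundedness theorems of Cooper and Lackenby \cite{CL} and of Rieck and Yamashita \cite{RY}. Examples of different fillings with the same result can be found in \cite{BHW, Re}. When $X$ is hyperbolic, Futer, Purcell, and Schleimer \cite{FPS} show that two long fillings can only agree because of a symmetry of $X$, where the meaning of ``long'' is explicit but depends on the systole of $X$.

That dependence comes from the classical way of distinguishing fillings \cite{BHW}, in which the cores are recognized as the shortest geodesics. This cannot be done uniformly, because $X$ may contain any number of geodesics as short as the cores. We therefore do not try to locate the cores. We show that filling moves the complex lengths of \emph{all} the short geodesics of $X$, and the shapes of all its other cusps, by a small \emph{total} amount (Theorem~\ref{hyp:teo}). The old geodesics can then be cancelled from the length spectrum. What remains determines the filling slopes, up to their order and to $C^k$ further choices. The same cancellation applies to the Seifert blocks and the gluing maps of a non-hyperbolic manifold.

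Section~\ref{results:section} contains the statements on links and handles. Hyperbolic fillings are studied in Section~\ref{hyp:section} and arbitrary ones in Section~\ref{fill:section}, where the core result, Theorem~\ref{core:teo}, is stated and proved. It is applied to links in Section~\ref{links:section} and to handles in Section~\ref{handles:section}.

\section{Two counting results}\label{results:section}

All $3$-manifolds are connected and oriented. Homeomorphisms may reverse orientation unless we say otherwise. The complement of a link means its compact exterior.

\subsection{Link complements}
Let $L\subset M$ be a link. Suppose that the complement of one component contains an essential disc, or that the complement of two components contains an essential annulus joining its two boundary tori. A full twist along this surface carries the remaining components to new positions. The new link has the same complement as $L$, and we say that it is obtained from $L$ by a \emph{twist}.

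\begin{teo}\label{links:teo}
There is a universal constant $C$ such that, in every closed $3$-manifold $M$, the $k$-component links with a given complement form at most $C^kk!$ classes under twists and homeomorphisms of $M$.
\end{teo}

\subsection{Two-handles}
A framing of $L\subset M$ determines a smooth cobordism, obtained by attaching $2$-handles to $M\times[0,1]$ along $L\times\{1\}$.

\begin{teo}\label{handles:teo}
There is a universal constant $C$ with the following property. For all closed $3$-manifolds $M,N$ and every $k$-component link $L\subset M$, the framings of $L$ produce at most $C^kk!$ cobordisms from $M$ to $N$, up to diffeomorphisms that are the identity on $M\times\{0\}$.
\end{teo}

\subsection{Sharpness}
Both bounds have the right order of growth.

\begin{teo}\label{sharp:teo}
For every $k\geqslant 1$ there are:
\begin{enumerate}
\item a closed $3$-manifold containing $(k-1)!$ links with $k$ components and the same complement, no two of which are related by twists and homeomorphisms;
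\item closed $3$-manifolds $M,N$ and a $k$-component link in $M$ whose framings produce at least $(k-1)!$ non-diffeomorphic cobordisms from $M$ to $N$.
\end{enumerate}
\end{teo}

The best possible bound in each of Theorems~\ref{links:teo} and~\ref{handles:teo} is therefore $e^{k\log k+O(k)}$.

From now on $C$ denotes a universal constant that may change from line to line. We write $a\lesssim b$ for $a\leqslant Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

\section{Hyperbolic Dehn filling}\label{hyp:section}

\subsection{Slopes and flat structures}
For an oriented torus $T$, let $\calT(T)$ consist of the slopes on $T$ and of the flat structures on $T$ up to scale and isotopy. Complete a slope $f$ to a positive basis $(f,f^*)$ of $H_1(T)$. We get a \emph{coordinate} $z_f\colon\calT(T)\to\HH\cup\Q\cup\{\infty\}$, where $\HH$ is the upper half-plane. It sends a flat structure to the ratio $f^*/f$ of its periods, and the slope $qf-pf^*$ to $q/p$.

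The denominator of $z_f(s)$ is the intersection number $\Delta(s,f)$, and a Dehn twist along $f$ adds $\pm1$ to $z_f$. The coordinate is determined by $f$ up to an additive integer, and it becomes $-\bar z_f$ if the orientation is reversed. Changes of coordinate lie in $\PSL_2(\Z)$. Hence for distinct slopes $f,f'$ and $y\neq f,f'$ we have
\begin{equation}\label{mobius:eqn}
|z_f(y)-z_f(f')|\cdot|z_{f'}(y)-z_{f'}(f)|=\Delta(f,f')^{-2}\leqslant1.
\end{equation}
On a flat torus $\xi$ of area one, the squared length of a slope $s\neq f$ is
\begin{equation}\label{length:eqn}
\frac1{\im z_s(\xi)}=\Delta(s,f)^2\,\frac{|z_f(\xi)-z_f(s)|^2}{\im z_f(\xi)}\geqslant 2\,|\re z_f(\xi)-z_f(s)|.
\end{equation}

For $\tau\in\HH$, let $H(\tau)\geqslant\sqrt3/2$ be the largest imaginary part in its $\PSL_2(\Z)$-orbit. This is the area of the flat torus $\tau$ divided by its squared systole. Let $d_*$ be the distance defined by the length element $H(\tau)|d\tau|/\im\tau$. It is invariant under $\Gamma=\PGL_2(\Z)$. It dominates the Euclidean distance in every coordinate, and its length element is Euclidean where $\im\tau\geqslant1$. We extend it to $\calT(T)$ by putting each slope at infinite distance from all other points.

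\begin{lemma}\label{orbit:lemma}
For $\xi,y\in\HH$ and $D\geqslant0$, at most $e^{C(D+1)}$ elements $g\in\Gamma$ satisfy $d_*(g\xi,y)\leqslant D$.
\end{lemma}
\begin{proof}
Only finitely many tiles of the modular tessellation, say $n_0$, come within distance $1$ of the standard tile. Indeed $d_*$ is proper, and it is Euclidean near the non-compact end of that tile. A ball of radius $D$ therefore meets at most $n_0^{D+2}$ tiles. Each tile contains $g\xi$ for boundedly many $g$.
\end{proof}

\subsection{Multisets}
For finite multisets $A,B$ in a space with distance $d$ (possibly infinite), let $\dist(A,B)$ be the minimum of $\sum_{a\in A}d(a,\pi(a))$ over bijections $\pi\colon A\to B$. This satisfies the triangle inequality and the cancellation law
\begin{equation}\label{cancel:eqn}
\dist(A+E,B+E)=\dist(A,B).
\end{equation}
To see the latter, iterate a bijection $A+E\to B+E$ on each element of $A$ until it lands in $B$.

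A small universal $\eps>0$ will be fixed below. Let $\calQ$ be the metric space obtained from $(\HH/\Z,d_*)$ by collapsing $\{\im\tau\geqslant\eps\}$ to a point $*$. When comparing multisets in $\calQ$ we allow copies of $*$ to be added to both. If the two multisets have the same cardinality this does not change $\dist$, by the triangle inequality.

A closed geodesic of complex length $\lambda$ defines the point $i\lambda/2\pi$ of $\calQ$. For a hyperbolic $3$-manifold $Y$ of finite volume, let $\Spec Y$ be the multiset of the points other than $*$ defined by its primitive unoriented closed geodesics. By Mostow rigidity it is an invariant of the oriented manifold $Y$.

\begin{teo}\label{hyp:teo}
There is a universal $\eps_0\in(0,\eps/2)$ with the following property. Let $Y$ be hyperbolic of finite volume, with cusp shapes $\xi_1,\ldots,\xi_h$. Let $s=(s_1,\ldots,s_k)$ be slopes on the first $k$ cusps, and suppose that each $\sigma_i=z_{s_i}(\xi_i)$ satisfies $\im\sigma_i\leqslant\eps_0$. Then the filling $Y(s)$ is hyperbolic, and its cusp shapes $\xi'_{k+1},\ldots,\xi'_h$ and its spectrum satisfy
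$$\dist\big(\Spec Y(s),\ \Spec Y+\{\sigma_1,\ldots,\sigma_k\}\big)+\sum_{j>k}d_*(\xi_j,\xi'_j)\ \lesssim\ \sum_{i\leqslant k}\im\sigma_i.$$
\end{teo}

The hypothesis excludes a universally bounded number of slopes on each cusp. Universal conditions for hyperbolicity go back to Hodgson and Kerckhoff \cite{HK2,HK3}. The change of a single complex length is estimated in \cite{BB2,FPS}, and geometric control for arbitrarily many sparsely distributed cusps is obtained in \cite{HJ}. We need a bound on the sum over all short geodesics and cusps, however many there are. Its proof refines the exponential decay argument of Brock and Bromberg \cite{BB1,BB2} and occupies the rest of this section.

\subsection{Cone deformations}
Until Subsection~\ref{end:subsection} we suppose that $k=h$. Let $Y_\alpha$ denote a hyperbolic cone structure on $Y(s)$ with angle $\alpha\leqslant2\pi$ along every component of the link $\Sigma$ of cores. A \emph{tube} about a component $\gamma$ of $\Sigma$, or about a closed geodesic $\gamma$ disjoint from $\Sigma$, has the metric $d\rho^2+\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,d\zeta^2$. Here $\zeta+i\theta$ is taken modulo the lattice
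$$\Lambda_\gamma=\Z\, i\alpha_\gamma+\Z\lambda_\gamma,$$
where $\alpha_\gamma$ is $\alpha$ or $2\pi$ respectively, and $\lambda_\gamma$ is the complex length of a longitude. Set $\tau_\gamma=i\lambda_\gamma/\alpha_\gamma$. For the $i$-th core we write $\tau_i$, and regard it through $z_{s_i}$ as a flat structure on the $i$-th cusp torus. Define $\Spec'Y_\alpha$ like $\Spec$, using only the geodesics disjoint from $\Sigma$.

We use three known facts.

\smallskip\noindent\textbf{(A)} \cite{Th,NZ} The structure $Y_\alpha$ exists for small $\alpha$. As $\alpha\to0$ the metrics converge smoothly on compact cores of $Y$, the rest consists of disjoint embedded tubes whose radii tend to infinity, and $\tau_i\to\xi_i$ as flat structures. The same holds for $\alpha=2\pi$ when the lengths of all the slopes tend to infinity. A tube contains no closed geodesic but its core, so in both cases $\Spec'$ converges to $\Spec Y$.

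\smallskip\noindent\textbf{(B)} Cone structures with angles at most $2\pi$ are locally parametrized smoothly by their angles \cite{HK1}. If $Y_\alpha$ is defined for $\alpha<\alpha_1\leqslant2\pi$, and $\Sigma$ always has disjoint embedded tubes of a fixed positive radius, then the family extends to $\alpha_1$. This is \cite[Theorem 1.2]{HK2}; its volume hypothesis holds by the Schl\"afli formula.

\smallskip\noindent\textbf{(C)} \cite[\S\S2--3]{HK1}, \cite[\S2]{HK2} The flat bundle of infinitesimal isometries of $Y_\alpha\setminus\Sigma$ is the complexified tangent bundle. The complex bilinear extension of the metric is a multiple of the Killing form, hence parallel, and we use it to define wedge products. The derivative of $Y_\alpha$ with respect to $t=\log\alpha$ is represented by a closed $1$-form $\omega=\eta+i{*D\eta}$ with values in this bundle, where $D$ is the Levi-Civita exterior derivative and $D^*D\eta=-\eta$. Thus $*D\omega=-i\omega$.

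On a tube there are two standard closed solutions of this equation. In the orthonormal frame of the coordinates $(\rho,\theta,\zeta)$, with $\mathsf s=\sinh\rho$ and $\mathsf c=\cosh\rho$, they are
$$\omega_m=\begin{pmatrix}\frac{-1}{\mathsf s^2\mathsf c^2}&0&0\\0&\frac1{\mathsf s^2}&\frac{-i}{\mathsf{sc}}\\0&\frac{-i}{\mathsf{sc}}&\frac{-1}{\mathsf c^2}\end{pmatrix},\qquad
\omega_l=\begin{pmatrix}\frac{-1}{\mathsf c^2}&0&0\\0&-1&\frac{-i\mathsf s}{\mathsf c}\\0&\frac{-i\mathsf s}{\mathsf c}&\frac{\mathsf c^2+1}{\mathsf c^2}\end{pmatrix}.$$
They change each $\lambda\in\Lambda_\gamma$ at the rates $-2\lambda$ and $2\re\lambda$ respectively. On a tube about $\gamma$, with $\gamma$ removed, we have
$$\omega=a_\gamma\omega_m+b_\gamma\omega_l+\omega_c$$
with $\omega_c$ exact, where $a_\gamma=-\frac12$ if $\gamma\subset\Sigma$ and $a_\gamma=0$ otherwise. If $\gamma\subset\Sigma$, then $\omega_c$ is square integrable, and the integral of $\re\omega_c\wedge\im\omega_c$ over the torus of radius $\rho$ tends to zero with $\rho$.

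\smallskip
It follows that $d\tau_\gamma/dt=2ib_\gamma\im\tau_\gamma$. So $\tau_\gamma$ has speed $2|b_\gamma|$ in the hyperbolic metric and $2H(\tau_\gamma)|b_\gamma|$ in the metric $d_*$.

\subsection{Tubes}
Call $Y_\alpha$ \emph{good} if $\alpha<2\pi$, the tubes of radius $2$ about $\Sigma$ are embedded and disjoint, and $\im\tau_i\leqslant2\im\sigma_i$ for all $i$. We now fix a good structure. The implied constants in the rest of this section do not depend on $\eps_0$.

An \emph{axis} is a component of $\Sigma$, or a primitive closed geodesic $\gamma$ disjoint from $\Sigma$ with $\im\tau_\gamma\leqslant\eps$. If $m_\gamma$ is the length of a shortest non-zero vector of $\Lambda_\gamma$, the area of $\C/\Lambda_\gamma$ is
\begin{equation}\label{area:eqn}
H(\tau_\gamma)\,m_\gamma^2=\alpha_\gamma^2\im\tau_\gamma .
\end{equation}
Set $R_\gamma=\log(\mu/m_\gamma)$, where $\mu<1/16$ is a universal constant small enough for the next proof. Then fix $\eps$ so small that every axis has length less than $1$ and $R_\gamma\geqslant20$.

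\begin{lemma}\label{tubes:lemma}
The tubes $U_\gamma$ of radius $R_\gamma$ about the axes are embedded and disjoint.
\end{lemma}
\begin{proof}
We use the Zassenhaus commutator argument. A non-singular axis is not contained in the $2$-neighborhood of $\Sigma$, so it misses the closed $1$-neighborhood. In particular there are finitely many axes. Let the radii grow linearly to $R_\gamma$, starting from $1$ for the components of $\Sigma$ and from $0$ for the other axes. Suppose that two sheets of these tubes meet for the first time, possibly at the start, at a point $y$. Then $d(y,\Sigma)\geqslant1$. The exponential map at $y$ gives a local isometry $\pi$ from a unit ball of $\HH^3$ to $Y_\alpha$, and the two sheets develop into tubes about two distinct lines.

Shortest vectors of the two lattices define non-trivial screw motions $g,g'$ about these lines. They are $O(\mu)$-close to the identity, since $m_\gamma e^\rho\leqslant\mu$. They satisfy $\pi g=\pi g'=\pi$ near the centre, and hence on the ball of radius $1/2$. The commutators $g_0=g'$, $g_{n+1}=[g,g_n]$ inherit this property, and they converge to the identity if $\mu$ is small. As $\pi$ is locally injective, they are eventually trivial.

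If $g_{n+1}$ commutes with $g$, then so does $g_ngg_n^{-1}$. None of these isometries is an involution, as all are close to the identity. Hence $g_n$ preserves the oriented line of $g$ and commutes with $g$. By descending induction $g'$ commutes with $g$, so the two lines coincide. This is a contradiction.
\end{proof}

Let $A_\gamma\subset U_\gamma$ be the collar $|\rho-R_\gamma+4|\leqslant\frac12$, and let $P_\gamma$ be a maximal $\frac14$-separated subset of its middle torus. Let $Z$ be the union of the balls $B(p,1)$ over all $p\in P_\gamma$ and all $\gamma$. It contains every $A_\gamma$.

Each ball $B(p,\frac18)$ contains the embedded box in which $\rho$ and $\zeta+i\theta$ differ from their values at $p$ by less than $\frac1{16}$ and $m_\gamma/2$. These disjoint balls therefore have volume $\gtrsim m_\gamma^2e^{2R_\gamma}=\mu^2\asymp1$. By \eqref{area:eqn} we get
\begin{equation}\label{net:eqn}
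\#P_\gamma\lesssim\vol A_\gamma\asymp H(\tau_\gamma).
\end{equation}
Let $P$ consist of all the sets $P_\gamma$ and of one point on each component of $\Sigma$.

\subsection{A packing estimate}
Balls in $\HH^3$ grow like $e^{2r}$, so volume growth alone just fails to give the following bound. The extra information is that geodesics cease to minimize at a definite rate near short loops.

\begin{lemma}\label{packing:lemma}
For every $x\in Y_\alpha$ we have $\sum_{p\in P}e^{-2d(x,p)}\lesssim1$.
\end{lemma}
\begin{proof}
By continuity we may take $x\notin\Sigma$. Set $r=d(x,\cdot)$ and write $g$ for the metric. Since $\alpha<2\pi$, shortest paths between non-singular points avoid $\Sigma$, and there are no conjugate points. Hence balls have no more volume than in $\HH^3$. Moreover, away from $\Sigma\cup\{x\}$ the function $r$ is locally the minimum of finitely many smooth functions satisfying $|dr|=1$ and $\Hess r=\coth r\,(g-dr^2)$.

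Fix a smooth non-increasing function $G$, constant near $0$ and equal to $\coth$ on $[1,\infty)$, and set $u=G(r)$. Away from $\Sigma$, this is locally a maximum of finitely many smooth functions. Its distributional Hessian is therefore $Q+S$, where $S$ is a positive semidefinite matrix-valued measure and $Q$ is the pointwise Hessian, defined almost everywhere. The tensor $Q$ is universally bounded, and where $r\geqslant1$ it is traceless:
$$Q=q\,(3\,dr^2-g),\qquad q=\frac{\coth r}{\sinh^2r}\geqslant e^{-2r}.$$
Set $\nu=\tr S$. As $u$ is Lipschitz and $\Sigma$ has codimension two, cutting off near $\Sigma$ gives
\begin{equation}\label{green:eqn}
-\int\langle\nabla\varphi,\nabla u\rangle=\int\varphi\,d\nu+\int_{B(x,1)}\varphi\tr Q
\end{equation}
for every smooth $\varphi\geqslant0$ that is locally constant near $\Sigma$. Taking $\varphi=1$ shows that $\nu$ has total mass $\lesssim1$.

Fix an axis $\gamma$, and put $v_\gamma=\vol(U_\gamma\cap B(x,2))$. Let $V$ be the Killing field on $U_\gamma$ given by a shortest vector of $\Lambda_\gamma$, and let $\hat V=V/|V|$. The norm $|V|$ depends only on $\rho$, and $0\leqslant(\log|V|)'\leqslant\coth\rho$. Choose a smooth $\psi(\rho)\in[0,1]$ supported in $(R_\gamma-7,R_\gamma-1)$ and equal to $1$ on $A_\gamma$. Set $\varphi(\rho)=\int_\rho^{R_\gamma}\psi\,(\log|V|)'$, so that $0\leqslant\varphi\leqslant12$. We have
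$$\Hess u(V,V)=VVu+\tfrac12\langle\nabla|V|^2,\nabla u\rangle.$$
The term $VVu$ integrates to zero against the $V$-invariant function $\psi/|V|^2$. So \eqref{green:eqn} gives
$$\int\psi\Hess u(\hat V,\hat V)=-\int\langle\nabla\varphi,\nabla u\rangle\geqslant-Cv_\gamma .$$

In the support of $\psi$, the orbits of $V$ are closed curves of length at most $\mu$ and curvature at most $2$. Along an orbit through a point outside $B(x,2)$, the periodic function $r$ has distributional second derivative at most $\coth1+2<4$. Hence $|dr(\hat V)|\leqslant4\mu\leqslant\frac14$ there, and $-Q(\hat V,\hat V)\geqslant q/2$. Since $S(\hat V,\hat V)\leqslant\nu$, we conclude that
$$\sum_{p\in P_\gamma}e^{-2r(p)}\lesssim\int_{A_\gamma}e^{-2r}\lesssim\nu(U_\gamma)+v_\gamma .$$
The tubes are disjoint, so the sum over $\gamma$ is $\lesssim1$. Finally, the point of $P$ on a singular axis $\gamma$ is farther from $x$ than some point of $P_\gamma$, unless $x\in U_\gamma$. This exception occurs for at most one $\gamma$.
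\end{proof}

\subsection{Weights}
The packing estimate allows us to build weights which vary at the critical rate $2$ at most, and strictly more slowly on $Z$.

\begin{lemma}\label{weight:lemma}
There is a universal $\kappa>0$ such that the following holds if $4\pi\eps_0\leqslant\kappa$. Given numbers $c^0_p\geqslant0$ for $p\in\bigcup P_\gamma$, not all zero, there is a positive Lipschitz function $w$ on $Y_\alpha$, locally constant near $\Sigma$, such that:
\begin{enumerate}
\item $|\nabla\log w|\leqslant2$ everywhere, and $|\nabla\log w|\leqslant2(1-\kappa)$ on $Z$;
\item $w\geqslant c^0_p$ on $B(p,1)$, and $\int_Zw\lesssim\sum c_p^0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $J(y,p)=\exp(-2\max\{d(y,p)-1,0\})$. By Lemma~\ref{packing:lemma} there is a universal $\delta\in(0,1)$ with $\delta\sum_{p\in P}J(y,p)\leqslant\frac12$ for all $y$. Extend $c^0$ by zero to $P$, regard $J$ as a symmetric matrix indexed by $P$, and put
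$$c=\sum_{n\geqslant0}(\delta J)^nc^0,\qquad w(y)=\sum_{p\in P}c_pJ(y,p).$$
Then $\sum c_p\leqslant2\sum c^0_p$ and $c_p=c^0_p+\delta w(p)$, and $\log w$ is $2$-Lipschitz. This gives (2). On $B(p,1)$ the summand $c_pJ(y,p)$ is constant and at least $\delta e^{-2}w(y)$. So $|\nabla\log w|\leqslant2(1-\kappa)$ on $B(p,1)$ for every $p\in P$, with $\kappa=\delta e^{-2}$.

For $p\in P\cap\Sigma$ and $y\in B(p,1)$, now replace $\log w(y)$ by the nearest point of the interval with centre $\log w(p)$ and radius $2\max\{d(y,p)-\kappa,0\}$. Nothing changes on $\partial B(p,1)$ or on $Z$, and $\log w$ remains $2$-Lipschitz. It becomes constant on $B(p,\kappa)$. This ball is a neighborhood of the component of $\Sigma$ through $p$, whose length is at most $4\pi\eps_0$.
\end{proof}

\begin{prop}\label{speed:prop}
If $Y_\alpha$ is good and $4\pi\eps_0\leqslant\kappa$, then, with $\gamma$ ranging over the axes,
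$$\max_\gamma|b_\gamma|\lesssim\alpha^2\eps_0,\qquad\sum_\gamma H(\tau_\gamma)|b_\gamma|\lesssim\alpha^2\sum_i\im\sigma_i.$$
\end{prop}
\begin{proof}
For $\gamma\subset\Sigma$, let $\chi_\gamma(\rho)$ decrease from $1$ to $0$ across $A_\gamma$, with bounded derivative. Set
$$\omega'=\omega+\tfrac12\sum_{\gamma\subset\Sigma}\chi_\gamma\omega_m,\qquad\Phi=*D\omega'+i\omega'.$$
On every collar $A_\gamma$ we have $|\omega_m|\asymp e^{-2R_\gamma}\asymp m_\gamma^2$. The form $\Phi$ is supported in the collars with $\gamma\subset\Sigma$, where $|\Phi|\lesssim m_\gamma^2$.

The restriction of $\omega_l\wedge\omega_m$ to a torus $\{\rho=\mathrm{const}\}$ is $4i\,d\theta\wedge d\zeta$. Also $\omega_m\wedge\omega_m=0$, and $\omega_c\wedge\omega_m$ is exact. So for every axis the integral of $\omega'\wedge\omega_m$ over such a torus is $4ib_\gamma H(\tau_\gamma)m_\gamma^2$. Averaging over $A_\gamma$ gives
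\begin{equation}\label{b:eqn}
H(\tau_\gamma)|b_\gamma|\lesssim\int_{A_\gamma}|\omega'|.
\end{equation}

The real $2$-form $\beta=\re\omega'\wedge\im\omega'$ satisfies
$$|\beta|\leqslant\tfrac12|\omega'|^2,\qquad *d\beta\geqslant|\omega'|^2-|\Phi||\omega'|.$$
Near $\gamma\subset\Sigma$ we have $\omega'=b_\gamma\omega_l+\omega_c$, with $\omega_l$ bounded. The integral of $\beta$ over the torus $T_\rho$ of radius $\rho$ therefore differs from that of $\re\omega_c\wedge\im\omega_c$ by $O\big(\rho+(\rho\int_{T_\rho}|\omega_c|^2)^{1/2}\big)$. By (C), it tends to zero along a sequence $\rho\to0$.

Let $W$ be $w$ or $1/w$, with $w$ as in Lemma~\ref{weight:lemma}. It is locally constant near $\Sigma$, so Stokes' theorem gives
$$0=\int d(W\beta)\geqslant\kappa\int_ZW|\omega'|^2-\int_ZW|\Phi||\omega'|.$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{energy:eqn}
\int_ZW|\omega'|^2\leqslant\kappa^{-2}\int_ZW|\Phi|^2.
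\end{equation}

First let $c^0$ be the indicator function of one point $p\in P_\gamma$, and take $W=w$. Then \eqref{energy:eqn} and \eqref{area:eqn} give $\int_{B(p,1)}|\omega'|\lesssim\sup|\Phi|\lesssim\alpha^2\eps_0$. Summing over $P_\gamma$ and using \eqref{net:eqn} and \eqref{b:eqn}, we get the first assertion.

Next let $c^0_p=m_\gamma^2$ if $p\in P_\gamma$ with $\gamma\subset\Sigma$, and $c_p^0=0$ otherwise, and take $W=1/w$. Then $|\Phi|\lesssim w$, so
$$\int_Z|\omega'|\leqslant\Big(\int_Zw\int_Z\frac{|\omega'|^2}w\Big)^{1/2}\lesssim\int_Zw\lesssim\sum_{\gamma\subset\Sigma}H(\tau_\gamma)m_\gamma^2=\alpha^2\sum_i\im\tau_i.$$
Together with \eqref{b:eqn} this is the second assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{hyp:teo}}\label{end:subsection}
By (A), there is a maximal interval $(0,\alpha_1)$ on which the family $Y_\alpha$ is defined and good. Integrating the first estimate of Proposition~\ref{speed:prop} against $dt=d\alpha/\alpha$ shows that $\tau_i$ stays within hyperbolic distance $C\eps_0$ of $\sigma_i$. We fix $\eps_0$ so small that this forces $\im\tau_i\leqslant\frac32\im\sigma_i$. By Lemma~\ref{tubes:lemma}, the tubes of radius $20$ about $\Sigma$ stay embedded and disjoint. So (B) extends the family to $\alpha_1$. If $\alpha_1<2\pi$, it also extends a little further and remains good. Hence $\alpha_1=2\pi$, and $Y(s)$ is hyperbolic with geodesic cores.

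The non-singular axes stay away from $\Sigma$, and closed geodesics in negative curvature are non-degenerate. Locally in $\alpha$, the axes therefore belong to finitely many smooth families of geodesics. A member of such a family that is not an axis sits at $*$. Integrating the second estimate and using (A), we get
\begin{equation}\label{closed:eqn}
\dist(\Spec'Y_{2\pi},\Spec Y)+\sum_id_*(\tau_i,\sigma_i)\lesssim\sum_i\im\sigma_i,
\end{equation}
where $\tau_i$ is taken at $\alpha=2\pi$. This proves the theorem when $k=h$.

If $k<h$, fill the other cusps along slopes $s^n$ whose lengths tend to infinity. Then $Y(s)$ is the complement of a geodesic link in $Y(s,s^n)$, so it is hyperbolic \cite[\S1.2]{Ko}. By (A) applied to $Y(s)$, the spectrum of $Y(s,s^n)$ without the last $h-k$ cores tends to $\Spec Y(s)$, and the flat structures of these cores tend to the $\xi'_j$.

These are the same flat structures that occur in \eqref{closed:eqn} for $(s,s^n)$. Indeed, by Mostow rigidity the two metrics on $Y(s,s^n)$ differ by an orientation-preserving homeomorphism that preserves each core. It restricts to a mapping class of $Y$ that has finite order and fixes a slope on each cusp, so it acts by $\pm1$ on the homology of each cusp. Letting $n\to\infty$ in \eqref{closed:eqn} completes the proof. \qed

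\section{Dehn filling of arbitrary manifolds}\label{fill:section}

\subsection{Chains of twists}
Let $\calE$ be the set of unordered pairs in $\calT(T)$ modulo $\Gamma$. The distance between two classes is the least value of $d_*(x,x')+d_*(y,y')$ over representatives $(x,y)$ and $(x',y')$.

A \emph{chain} is a sequence $f_0,f_1,\ldots,f_{r+1}$ in $\calT(T)$ in which $f_1,\ldots,f_r$ are slopes and consecutive terms are distinct. For each slope $f_i$ choose a coordinate $z_i=z_{f_i}$, for either orientation, and let $t_i$ be the twist that adds $1$ to it. A vector $n\in\Z^r$ is \emph{large} if
\begin{equation}\label{large:eqn}
|n_i+\re z_i(f_{i+1})-\re z_i(f_{i-1})|\geqslant4\qquad(1\leqslant i\leqslant r).
\end{equation}
Write $g_n=t_1^{n_1}\cdots t_r^{n_r}$. The following is a ping-pong argument.

\begin{lemma}\label{chain:lemma}
Let $r\geqslant1$.
\begin{enumerate}
\item If $f_0$ is a slope and $n$ is large, then $|z_0(g_nf_{r+1})-z_0(f_1)|<\frac12$. In particular $g_nf_{r+1}\neq f_0$.
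\item A ball of radius $D$ in $\calE$ contains the class of $(f_0,g_nf_{r+1})$ for at most $e^{C(D+1)}$ large vectors $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $y_{r+1}=f_{r+1}$ and $y_i=t_i^{n_i}y_{i+1}$. We claim that $|z_i(y_{i+1})-z_i(f_{i+1})|<\frac12$ for every $i\leqslant r$ such that $f_i$ is a slope. This is clear for $i=r$. If it holds for some $i\geqslant1$, then $|z_i(y_i)-z_i(f_{i-1})|>2$ by \eqref{large:eqn}, and \eqref{mobius:eqn} gives it for $i-1$. This proves (1).

Let $G_0$ be the group of twists along $f_0$ if this is a slope, and the trivial group otherwise. Define $G_{r+1}$ likewise. By the claim, the orbit $G_0y_1$ determines $y_1$, and $y_i$ determines $n_i$ and $y_{i+1}$. So the double coset $G_0g_nG_{r+1}$ determines the large vector $n$.

Let the ball have centre $(x,y)$. Up to exchanging $x$ and $y$, we can write $g_n=h\,h'^{-1}$ with $d_*(f_0,hx)\leqslant D$ and $d_*(f_{r+1},h'y)\leqslant D$. There are at most $e^{C(D+1)}$ possible cosets $G_0h$. This follows from Lemma~\ref{orbit:lemma} if $f_0$ is a flat structure, and there are at most two if $f_0$ is a slope. The same holds for $G_{r+1}h'$, and (2) follows.
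\end{proof}

\subsection{Blocks}
We refer to \cite{Ha} for the prime and torus decompositions and for the classification of Seifert manifolds, lens spaces, and torus bundles. We count $S^3$ as prime, and $S^3$ and $S^2\times S^1$ as lens spaces. A lens space determines the class in $\calE$ of the pair of meridians of a genus one splitting.

Let $\calK$ be the orientable interval bundle over the Klein bottle. It has two Seifert fibrations, whose fibers meet once on $\partial\calK$.

Let $X$ be irreducible and bounded by $k\geqslant1$ tori, and suppose it is neither a solid torus nor $T\times[0,1]$. Its JSJ tori cut it into \emph{blocks}. A block is hyperbolic, or a copy of $\calK$, or fibers in a unique way over an orbifold with $\chi<0$. Only blocks of the last kind will be called \emph{Seifert blocks}. No fibers on the two sides of a JSJ torus agree, and this property characterizes the JSJ decomposition among decompositions into such blocks.

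Each boundary torus of a block carries a \emph{marking} in $\calT$. It is the cusp shape for a hyperbolic block, the fiber for a Seifert block, and the square torus spanned by the two fibers for $\calK$. The marking $\xi$ of $\calK$ lies on the Farey edge joining the two fibers. So for each fiber $\phi$ of $\calK$ and every coordinate $z$,
\begin{equation}\label{K:eqn}
z(\phi)=\infty\quad\text{or}\quad|z(\phi)-\re z(\xi)|\leqslant1.
\end{equation}

Drill the singular fibers out of a Seifert block $V$. We call the boundary tori of the resulting circle bundle the \emph{holes} of $V$. A section fixes a coordinate on each hole, with the fiber at $\infty$, and we identify slopes with their coordinates. Changing the section shifts these coordinates by integers whose sum is zero.

\subsection{Admissible families}
Let $X$ be irreducible and bounded by $k\geqslant1$ tori, and let $S_i$ be a set of slopes on the $i$-th torus. The family $(S_1,\ldots,S_k)$ is \emph{admissible} if it is of one of the following two types.
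\begin{itemize}
\item[(I)] Each $S_i$ is the set of slopes $s$ with $\Delta(s,m_i)=1$, for some slope $m_i$. No $m_i$ bounds a disc in $X$, and no two of them cobound an annulus.
\item[(II)] $X$ is not $T\times[0,1]$. If $X$ is a solid torus, then $S_1\subset[0,1)$ in a coordinate with the meridian at $\infty$. On every Seifert block that contains at least two tori of $\partial X$, the sets $S_i$ contain no integers, and all but one of them lie in $(0,1)$.
\end{itemize}
The first type is adapted to handles and the second to links. The next theorem is a uniform counterpart of the Dehn filling theorem of \cite[\S2]{Ma}.

\begin{teo}\label{core:teo}
Given an admissible family, one can remove at most $C$ slopes from each $S_i$ so that $X(s)$ is prime for every remaining $s\in S_1\times\cdots\times S_k$, and no manifold arises from more than $C^kk!$ of these vectors.
\end{teo}

\subsection{Proof of Theorem~\ref{core:teo}}
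We follow Martelli's division into blocks that become solid tori, blocks that become interval bundles, and blocks that persist. We will use the inequality
\begin{equation}\label{factorial:eqn}
l!\,k_1!\cdots k_l!\leqslant l!\,2^k(k-l)!\leqslant2^kk!\qquad\text{if all }k_j\geqslant1\text{ and }\textstyle\sum k_j\leqslant k.
\end{equation}

\subsubsection{Three special manifolds}\label{special:subsub}
If $X$ is a solid torus, remove the meridian. Then $S_1$ has diameter at most $2$ in a coordinate with the meridian at $\infty$. The lens space $X(q/p)$ determines $p$ and leaves at most four possibilities for $q$ modulo $p$. So it arises at most $12$ times.

If $X=\calK$, remove the two fibers $f,f'$, where $f$ is the fiber over the M\"obius strip. The prime manifold $\calK(s)$ has $|\pi_1|=4\Delta(s,f)\Delta(s,f')$ and $|H_1|=4\Delta(s,f)$, so it arises at most twice.

If $X=T\times[0,1]$, the family is of type (I) and $m_1\neq m_2$ in $T$. Choose $l_i\in S_i$ and consider the chain $l_1,m_1,m_2,l_2$. The fillings are the lens spaces with meridians $(l_1,g_nl_2)$, for $n\in\Z^2$. Remove the values of $n_1$ and $n_2$ that violate \eqref{large:eqn}, and apply Lemma~\ref{chain:lemma}(2) with $D=0$.

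We now exclude these three manifolds.

\subsubsection{The slopes to be removed}
Let $V$ be a Seifert block. We declare at most one torus of $V\cap\partial X$ to be \emph{free}. In type (I), it is the torus on which $m_i$ is the fiber, if there is one. There cannot be two, since two fibers cobound an annulus. In type (II), it is the torus on which $S_i$ is not required to lie in $(0,1)$. The other tori of $V\cap\partial X$ are \emph{bounded}.

Each hole of $V$ that is not free gets a real \emph{base point}:
\begin{itemize}
\item on a singular fiber, the coordinate of its meridian;
\item on a JSJ torus, the real part of the coordinate of the opposite marking;
\item on a bounded torus, $m_i$ in type (I) and $0$ in type (II).
\end{itemize}
On a bounded torus, $S_i\setminus\{\infty\}$ lies within $1$ of the base point. Let $e_V$ be the sum of the base points of $V$, and set $C_0=10+1/\eps_0$. We remove the following slopes, where $f$ denotes the fiber:
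\begin{itemize}
\item[(a)] on a hyperbolic block, the slopes excluded by Theorem~\ref{hyp:teo};
\item[(b)] on a bounded torus, the slopes $x$ with $\Delta(x,f)\leqslant2$, and in type (I) also those with $|z_{m_i}(x)-z_{m_i}(f)|<C_0$;
\item[(c)] on a free torus, the fiber and the slopes $x$ with $\Delta(x,f)\leqslant2$ and $|x+e_V|<C_0$.
\end{itemize}
These are boundedly many on each torus. For one special kind of $X$ a few more will be removed in \ref{bundles:subsub}.

At the cost of a factor $3^k$, we fix for each free torus whether $\Delta(s_i,f)$ is $1$, $2$, or larger. Which of the cases below occurs then no longer depends on $s$.

\subsubsection{Solid tori}\label{solid:subsub}
We discard blocks one at a time, replacing $(X,s)$ by $(X',s')$ with $X'(s')=X(s)$. Base points and free tori remain those defined in $X$. We maintain the following conditions on the slopes of $s'$, which hold at the start.
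\begin{itemize}
\item[$(\star)$] A slope on a hyperbolic block satisfies the hypothesis of Theorem~\ref{hyp:teo}. A slope on $\calK$ is not a fiber. A slope on a non-free hole of a Seifert block has denominator at least $3$ and lies within $1$ of the base point.
\end{itemize}
Suppose that a Seifert block $V$ of $X'$ becomes a solid torus when filled. Its base becomes a disc with at most one cone point. By $(\star)$ and $\chi<0$, the block has exactly three holes. One is a torus $T$ interior to $X'$, one is free and has an integer slope $n$, and the third has a non-integer slope or meridian $x$.

The meridian of the solid torus is the slope $y=-(n+x)$ on $T$. By (c), it is at distance at least $C_0-1$ from the base point of $V$ on $T$. Discard $V$, and put the slope $y$ on $T$. If the adjacent block is hyperbolic, $(\star)$ persists by \eqref{length:eqn}. If it is $\calK$, we use \eqref{K:eqn}. If it is Seifert with fiber $f'$, we use \eqref{mobius:eqn} and $\Delta(y,f')\geqslant|z_f(y)-z_f(f')|$.

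The slope $y$ determines $(n,x)$ up to three choices. Each step uses up a free torus and does not increase the number of boundary tori. When the process stops, the map $s\mapsto s'$ is therefore at most $3^k$-to-one, and it suffices to count the vectors $s'$.

\subsubsection{If $X'$ is Seifert fibered}
If $X'=\calK$, we conclude as in \ref{special:subsub}. Let $X'$ be a single Seifert block with no interior tori. Then $X(s)$ fibers over a fixed closed surface. It is prime, because the only non-prime Seifert manifold fibers over $\R\mathrm P^2$ without singular fibers, and this is excluded by $(\star)$ and $\chi<0$.

Suppose first that the base is not a sphere with at most two cone points. Then the manifold and the base surface determine the fibration up to isomorphism \cite[Theorem 2.3]{Ha}. So, up to two choices, they determine the multiset of the slopes of $s'$ modulo $\Z$ and the sum of these slopes. By $(\star)$ this leaves at most $2\cdot3^kk!$ vectors.

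Suppose now that the base is a sphere with at most two cone points. Then $X'$ also has three holes, one of them free with an integer slope. Hence $X$ is a row of such blocks $V_1,\ldots,V_r$, with integer slopes $n_1,\ldots,n_r$. The two holes at the ends of the row are singular fibers or bounded tori, and carry slopes $y_-,y_+$.

Filling the free torus of $V_i$ identifies its other two holes by the rule $z^{\rm left}+z^{\rm right}+n_i=0$. Use the fillings $n_i=0$ to identify all the non-free holes with one torus. Let $f_i$ be the fiber of $V_i$, and let $z_i$ be its coordinate $z^{\rm right}$. Then $X(s)$ is the lens space with meridians
$$(y_-,\ t_1^{n_1}\cdots t_r^{n_r}y_+).$$
If an end is a singular fiber, we take its meridian as the corresponding end of a chain. If it is a bounded torus, the family is of type (I), because an integer slope occurs in the same block. Then $y_\pm$ is the image of a fixed slope $l_\pm$ under a power of the twist along $m_\pm$, and we prolong the chain by $m_\pm,l_\pm$.

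The left side of \eqref{large:eqn} at $f_i$ is $|n_i+e_{V_i}|$. At $m_\pm$ it is the quantity in (b). So the vector of exponents is large, and Lemma~\ref{chain:lemma}(2) shows that each lens space arises at most $C$ times.

\subsubsection{Interval bundles}
In the remaining cases, every non-hyperbolic block of $X'$ has a torus interior to $X'$. Hyperbolic blocks stay hyperbolic by Theorem~\ref{hyp:teo}, and no block becomes a solid torus. So $X(s)$ is irreducible.

Call a Seifert block \emph{thin} if it becomes $T\times[0,1]$ or $\calK$. The other Seifert blocks keep $\chi<0$. By $(\star)$, a thin block meets $\partial X'$ only in its free torus. The slope there is $x=x_0+n$, with $x_0\in\{0,\frac12\}$ fixed and $n\in\Z$. If the block becomes a product, it changes the gluing by the $n$-th power of the twist along its fiber, as above. If it becomes $\calK$, its two fibers are $\infty$ and $-(x+c)$, where $c$ is the sum of the base points of its singular fibers. So again $n$ acts on the marking by a power of the twist along the fiber.

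We postpone to \ref{bundles:subsub} the case in which all blocks become products. Otherwise the filled blocks that are not products, which we call \emph{pieces}, are joined along tori or along rows of products. We call these tori and rows \emph{edges}.

To an edge we associate a chain $f_0,\ldots,f_{r+1}$ with $r\geqslant0$. The slopes $f_1,\ldots,f_r$ are the fibers of the thin blocks in the edge or at its ends. The terms $f_0,f_{r+1}$ are the markings in $X$ of the two end blocks; for a thin end block we use the marking of its filling along $x_0$ instead. After filling, the two pieces mark the edge by the pair $(f_0,g_nf_{r+1})$, except that cusp shapes have moved. The left side of \eqref{large:eqn} for a thin block $V$ is $|x+e_V|\geqslant C_0$, so $n$ is large.

We claim that the pieces are the JSJ blocks of $X(s)$. Let $\phi_-,\phi_+$ be fibers of the two pieces at the ends of an edge. We must show that they do not match. Put them in place of $f_0,f_{r+1}$. If $\phi_+=f_r$, which can only happen at a thin end, then $t_r$ fixes it and we shorten the chain so that it ends at $f_r$. Do the same at the other end. By \eqref{K:eqn} the remaining exponents are still large, and Lemma~\ref{chain:lemma}(1) shows that the fibers do not match. If no exponent remains, they are fibers of adjacent blocks of $X$, and again they do not match.

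\subsubsection{An invariant}
Let $\calS$ be the set of pairs $(F,e)$, where $F$ is a finite multiset in $\Q/\Z$ and $e\in\R$. The distance between two pairs is $|e-e'|$ if $F=F'$, and infinite otherwise. We associate to $N=X(s)$ a multiset $I(N)$ in the disjoint union $\calQ\sqcup\calS\sqcup\calE$. It consists of:
\begin{itemize}
\item the spectrum of each hyperbolic piece;
\item for each Seifert piece $V$, the pair $(F,e_V)$, where $F$ lists the meridians of the singular fibers modulo $\Z$, and $e_V$ is the sum of the base points computed in $N$;
\item for each JSJ torus, the pair of its two markings.
\end{itemize}
The number $e_V$ is a relative Euler number and does not depend on the section. Thus $I(N)$ is an invariant of the oriented manifold $N$.

We compare it with a model $I_0(s')$, which consists of:
\begin{itemize}
\item for each hyperbolic block of $X'$, its spectrum and the points $\sigma_i$ of its slopes;
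\item for each Seifert piece, the pair $(F,e^0)$, where $e^0$ is computed like $e_V$ but with the old base points from $X$ on the JSJ tori;
\item for each edge, the pair $(f_0,g_nf_{r+1})$.
\end{itemize}
We claim that
\begin{equation}\label{model:eqn}
\dist(I(N),I_0(s'))\lesssim k.
\end{equation}
For the parts in $\calQ$ and $\calE$, this is Theorem~\ref{hyp:teo} summed over the hyperbolic blocks. For the part in $\calS$, consider a hole of a Seifert piece on an edge. If $r=0$, its base point moves by at most the $d_*$-displacement of the cusp shape at the other end, because $d_*$ dominates the Euclidean distance. It does not move if that end is not hyperbolic. If $r\geqslant1$, it moves by at most $\frac12$ more, by Lemma~\ref{chain:lemma}(1) applied to the chain or to its reverse. At most $k$ edges have $r\geqslant1$, and the displacements of the cusp shapes have sum $\lesssim k$. This proves \eqref{model:eqn}.

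\subsubsection{Counting}\label{count:subsub}
A \emph{site} is a torus of $\partial X'$ in a hyperbolic block, a non-thin Seifert block meeting $\partial X'$, or an edge with $r\geqslant1$. The sites partition the tori of $\partial X'$. Let there be $l$ sites, and let the site $v$ have $k_v$ tori, carrying the slopes $s_v$. The multiset $I_0(s')$ is the sum of a fixed multiset and of one point $\theta_v(s_v)$ for each site.

Every ball of radius $D$ contains $\theta_v(s_v)$ for at most $3^{k_v}k_v!\,e^{C(D+1)}$ values of $s_v$. For an edge, this is Lemma~\ref{chain:lemma}(2). For a Seifert block, $F$ determines the slopes modulo $\Z$ up to their order. Each non-free slope then has at most three values, and the free one has at most $2D+1$.

For a cusp with shape $\xi$, the points $z_{s_v}(\xi)$ are the images of one point under elements of $\PSL_2(\Z)$ that are distinct modulo translations. If such a point lies in a ball of radius $D$ in $\calQ$, then one of its integer translates is within $d_*$-distance $D$ of a fixed lift of the centre, or within $D+C$ of $i\eps$. So Lemma~\ref{orbit:lemma} applies.

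Hence there is a universal $C_1$ such that, for every point $y$,
\begin{equation}\label{sum:eqn}
\sum_{s_v}e^{-C_1d(\theta_v(s_v),y)}\lesssim3^{k_v}k_v!.
\end{equation}
Fix one vector $s^0$ that gives the oriented manifold $N$, and let $s'$ be any other. By \eqref{model:eqn} and the cancellation law \eqref{cancel:eqn}, there is a permutation $\pi$ of the sites with
$$\sum_vd\big(\theta_v(s_v),\theta_{\pi(v)}(s^0_{\pi(v)})\big)\lesssim k.$$
Multiplying the inequalities \eqref{sum:eqn}, we see that each $\pi$ allows at most $C^k\prod_vk_v!$ vectors. There are $l!$ permutations and two orientations of $N$. By \eqref{factorial:eqn}, the total is at most $C^kk!$.

\subsubsection{Torus bundles}\label{bundles:subsub}
Suppose finally that all blocks of $X'$ become products. All tori of $\partial X'$ are then free, so nothing was discarded in \ref{solid:subsub} and $X=X'$. Thus $X$ is the complement of $k$ straight curves on $k$ distinct fibers of a torus bundle with linear monodromy, and cyclically consecutive curves have distinct slopes. We may assume that the curves miss the zero section. Let $Y$ be $X$ with this section removed.

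Cut $Y$ along the $k$ fibers, which meet it in thrice-punctured spheres. Each part is the product of a punctured torus and an interval, with two distinct slopes removed from its two sides. It has a finite-volume hyperbolic structure with totally geodesic boundary, namely the convex core of a maximally parabolic punctured torus group \cite{KMS}. Thrice-punctured spheres are rigid, so these structures glue, and $Y$ is hyperbolic.

For such an $X$, we also remove the slopes excluded by Theorem~\ref{hyp:teo} for $Y$. The torus bundle $X(s)$ determines its monodromy up to conjugacy and inversion, and hence determines the punctured torus bundle $Y(s)$. Theorem~\ref{hyp:teo} and the count in \ref{count:subsub}, applied to $\Spec Y(s)$, leave at most $C^kk!$ vectors. This completes the proof of Theorem~\ref{core:teo}. \qed

\subsection{Reducible manifolds}
Any compact $X$ bounded by $k\geqslant1$ tori is a connected sum $X_0\#X_1\#\cdots\#X_l$, where $X_0$ is closed and each other $X_j$ is irreducible and bounded by $k_j\geqslant1$ tori.

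\begin{cor}\label{reducible:cor}
Suppose that $(S_1,\ldots,S_k)$ restricts to an admissible family on each of $X_1,\ldots,X_l$. After at most $C$ slopes are removed from each $S_i$, no manifold is obtained as $X(s)$ from more than $C^kk!$ vectors $s\in S_1\times\cdots\times S_k$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{core:teo} to $X_1,\ldots,X_l$. Their fillings are prime, so the oriented manifold $X(s)$ determines them up to order. This leaves at most $2\,l!\prod_jC^{k_j}k_j!$ vectors, and we use \eqref{factorial:eqn}.
\end{proof}

\section{Links}\label{links:section}

Let $X$ be bounded by $k$ tori, and let $s$ be a vector of slopes. Fill some of the tori according to $s$. A twist of this partial filling along an essential disc, or along an essential annulus joining two distinct boundary tori, changes the remaining slopes without changing $X(s)$. As in \cite[\S3]{Ma}, we consider vectors up to sequences of such moves, and call them \emph{equivalent}.

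\begin{teo}\label{slopes:teo}
For every compact $X$ bounded by $k$ tori and every closed $N$, the vectors $s$ with $X(s)\cong N$ form at most $C^kk!$ equivalence classes.
\end{teo}
\begin{proof}
Let $a(k)$ be the supremum of the number of classes over all $X$ and $N$, so that $a(0)=1$. Given one slope on one torus, at most $a(k-1)$ classes contain a vector with that slope, as one sees by filling it.

Decompose $X$ as in Corollary~\ref{reducible:cor}. The twists of the summands extend to $X$. If some summand is $T\times[0,1]$, its annulus twists take any slope on one of its tori to a fixed slope. There are then at most $a(k-1)$ classes.

Otherwise we normalize $s$ as follows. On a solid torus, the slope is the meridian or can be twisted into $[0,1)$. Consider a Seifert block that contains at least two tori of $\partial X$. A twist along a vertical annulus adds $1$ to one slope and subtracts $1$ from another. If some slope is an integer, we can make it $0$. If none is an integer or the fiber, we can move all but a prescribed one into $(0,1)$.

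Thus every class contains a vector which either uses one of at most $Ck$ fixed slopes, or belongs to what Corollary~\ref{reducible:cor} leaves of a fixed family of type (II). Hence
\begin{equation}\label{recursion:eqn}
a(k)\leqslant Ck\,a(k-1)+C^kk!.
\end{equation}
By induction, $a(k)\leqslant(k+1)C^kk!\leqslant(2C)^kk!$.
\end{proof}

\subsection{Proof of Theorem~\ref{links:teo}}
A link in $M$ with complement $X$ gives a vector $s$ of meridians with $X(s)\cong M$. This vector determines the link up to a homeomorphism of $M$. Consider a move on $s$ along a disc or annulus, and fill all the tori that this surface does not meet. If the surface stays essential, the move corresponds to a twist of the link. Otherwise it is an annulus that compresses to two essential discs, and twists along these discs have the same effect on $s$. So Theorem~\ref{slopes:teo} gives the result. \qed

\subsection{Proof of Theorem~\ref{sharp:teo}(1)}\label{example:subsection}
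We may assume that $n=k-1\geqslant2$. Form a graph $\mathcal G$ with vertices $v_1,\ldots,v_n$ and a vertex $u_\pi$ for each permutation $\pi$ of $\{1,\ldots,n\}$, by joining $u_\pi$ to $v_i$ with a new path of length $n+\pi(i)$. Every permutation of the $v_i$ extends to an automorphism of $\mathcal G$. The distance from $u=u_{\rm id}$ to $v_i$ is $n+i$. So an automorphism that fixes $u$ and permutes the $v_i$ fixes each of them.

For each vertex $v$ of $\mathcal G$ take a block $F_v\times S^1$, where $F_v$ has genus one and one boundary component for each edge at $v$. Glue the blocks according to $\mathcal G$, by maps that exchange the two circle factors. Every automorphism of $\mathcal G$ is realized by an orientation-preserving homeomorphism of the resulting closed manifold.

Let $X$ be the complement of one fiber in each of the blocks $u,v_1,\ldots,v_n$. Use the coordinates in which the slope $0$ restores the fiber, and set
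$$s_\pi=\Big(0,\frac1{\pi(1)+1},\ldots,\frac1{\pi(n)+1}\Big).$$
By symmetry, all the $X(s_\pi)$ are homeomorphic to one manifold $N$. The cores form $n!$ links $L_\pi\subset N$ with complement $X$.

The complement of any sublink of $L_\pi$ is a graph manifold whose JSJ blocks each contain at most one boundary torus. It contains no essential disc and no essential annulus joining two boundary tori, so no twist is possible. A homeomorphism taking $L_\pi$ to $L_{\pi'}$ induces an automorphism of the JSJ graph $\mathcal G$ of $X$, and preserves the intersection numbers of meridians with fibers. It therefore fixes $u$ and each $v_i$, and $\pi=\pi'$. \qed

\section{Two-handles}\label{handles:section}

\subsection{Proof of Theorem~\ref{handles:teo}}
We make the induction of \cite[\S4]{Ma} quantitative. Let $b(k)$ be the supremum of the number of cobordisms over all $M,N,L$, so that $b(0)=1$. Let $X$ be the complement of $L$, with meridians $m_1,\ldots,m_k$. The framings of the $i$-th component form the set $S_i$ of slopes $s$ with $\Delta(s,m_i)=1$.

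If we fix the framing of one component, we get at most $b(k-1)$ cobordisms. Indeed, we can attach that handle first, and the others are then attached along a fixed link in a fixed $3$-manifold.

Suppose that some $m_i$ bounds a disc in $X$, or cobounds an annulus with another $m_j$. Then a sphere in $M$ meets $L$ in one point of the $i$-th component and in at most one other point, which lies on a different component. Take a collar $S^2\times[0,1]$ in which $L$ runs along the poles, and rotate $S^2\times\{t\}$ by the angle $4\pi t$. This diffeomorphism is isotopic to the identity, since $\pi_1(\mathrm{SO}(3))=\Z/2$. It preserves $L$ and changes the $i$-th framing by $2$. So two values of that framing suffice, and there are at most $2b(k-1)$ cobordisms.

Otherwise $(S_1,\ldots,S_k)$ is of type (I) on each summand of $X$ with boundary. By Corollary~\ref{reducible:cor}, all but $C^kk!$ of the framings that give $N$ use one of at most $Ck$ fixed slopes. So $b(k)$ satisfies \eqref{recursion:eqn}, and the theorem follows. \qed

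\subsection{Proof of Theorem~\ref{sharp:teo}(2)}
Keep the notation of Subsection~\ref{example:subsection}. Let $M=X(\frac12,0,\ldots,0)$, and let $L\subset M$ be the link of cores. Since $\Delta(0,1/p)=1$, each $s_\pi$ is a framing of $L$. It gives a cobordism $W_\pi$ from $M$ to $N$. Both ends have JSJ graph $\mathcal G$. They are not homeomorphic, because $M$ has one singular fiber and $N$ has $n$.

The space $H_1(W_\pi;\Q)$ is the quotient of $H_1(X;\Q)$ by the image of $H_1(\partial X;\Q)$. The block $v$ of $M$ and the block $v$ of $X(s_\pi)$ have the same image $H_v$ in it, since both are fillings of the block $v$ of $X$. The subspaces $H_v$ are distinct. Indeed, intersection with a vertical torus over a non-separating curve of $F_v$ is non-zero on $H_v$ and vanishes on all the others.

A diffeomorphism $W_\pi\to W_{\pi'}$ therefore induces the same automorphism of $\mathcal G$ at both ends. This automorphism fixes $u$, the only block of $M$ with a singular fiber. It permutes the $v_i$, which are the blocks with singular fibers at the other end, so it fixes each of them. Comparing the orders of these fibers gives $\pi=\pi'$. \qed

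\begin{thebibliography}{99}

\bibitem{BHW} S.~Bleiler, C.~Hodgson, J.~Weeks, \emph{Cosmetic surgery on knots}, Geom. Topol. Monogr. \textbf{2} (1999), 23--34.

\bibitem{BB1} J.~Brock, K.~Bromberg, \emph{Geometric inflexibility and $3$-manifolds that fiber over the circle}, J. Topol. \textbf{4} (2011), 1--38.

\bibitem{BB2} J.~Brock, K.~Bromberg, \emph{Geometric inflexibility of hyperbolic cone-manifolds}, arXiv:1412.4635.

\bibitem{CL} D.~Cooper, M.~Lackenby, \emph{Dehn surgery and negatively curved $3$-manifolds}, J. Differential Geom. \textbf{50} (1998), 591--624.

\bibitem{FPS} D.~Futer, J.~Purcell, S.~Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022), 1077--1188.

\bibitem{G} C.~McA.~Gordon, \emph{Links and their complements}, Contemp. Math. \textbf{314} (2002), 71--82.

\bibitem{GL} C.~McA.~Gordon, J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. \textbf{2} (1989), 371--415.

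\bibitem{HJ} U.~Hamenst\"adt, F.~J\"ackel, \emph{Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, arXiv:2206.10438.

\bibitem{Ha} A.~Hatcher, \emph{Notes on basic $3$-manifold topology}, lecture notes, Cornell University.

\bibitem{HK1} C.~Hodgson, S.~Kerckhoff, \emph{Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. \textbf{48} (1998), 1--59.

\bibitem{HK2} C.~Hodgson, S.~Kerckhoff, \emph{Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. \textbf{162} (2005), 367--421.

\bibitem{HK3} C.~Hodgson, S.~Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. \textbf{12} (2008), 1033--1090.

\bibitem{KMS} L.~Keen, B.~Maskit, C.~Series, \emph{Geometric finiteness and uniqueness for Kleinian groups with circle packing limit sets}, J. Reine Angew. Math. \textbf{436} (1993), 209--219.

\bibitem{Ko} S.~Kojima, \emph{Deformations of hyperbolic $3$-cone-manifolds}, J. Differential Geom. \textbf{49} (1998), 469--516.

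\bibitem{Ma} B.~Martelli, \emph{Links, two-handles, and four-manifolds}, Int. Math. Res. Not. (2005), no.~58, 3595--3623; arXiv:math/0412511.

\bibitem{NZ} W.~Neumann, D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology \textbf{24} (1985), 307--332.

\bibitem{Re} Q.~Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672.

\bibitem{RY} Y.~Rieck, Y.~Yamashita, \emph{The link volume of hyperbolic $3$-manifolds}, arXiv:1211.1839.

\bibitem{Th} W.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
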